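\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\w}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}

\title[Points that name their own neighborhoods]{Points that name their own neighborhoods:\\ a short proof of a theorem of Banakh and Jab{\l}o\'nska}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28C10, 46A16, 54H05}

\begin{document}

\begin{abstract}
Banakh and Jab{\l}o\'nska proved that $\R^\w$ has a Haar-null and Haar-meager Borel linear subspace that cannot be covered by countably many closed Haar-meager sets. We give a proof of about one page. The subspace is spanned by the sequences whose coordinates, through their orders of magnitude, list a neighborhood base of the sequence itself. The method extends to every infinite-dimensional Polish vector space, which answers a question of the same authors.
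\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Polish vector space and let $K\subseteq[0,1]$ be the Cantor set. A Borel set $A\subseteq X$ is \emph{Haar-null} \cite{Ch} if some Borel probability measure on $X$ vanishes on every translate of $A$. It is \emph{Haar-meager} \cite{Da} if there is a continuous map $f\colon K\to X$, called a \emph{witness}, such that $f^{-1}(A+x)$ is meager in $K$ for every $x\in X$. Every translate $f+a$ of a witness is again a witness. (Allowing any nonempty compact metric space as the domain gives the same notion \cite{DV}.)

\begin{theorem}[Banakh and Jab{\l}o\'nska {\cite[Theorem 2]{BJ}}]\label{main}
The space $\R^\w$ contains a Borel linear subspace that is Haar-null and Haar-meager but cannot be covered by countably many closed Haar-meager sets.
\end{theorem}

\subsection*{Previous work}
Laczkovich \cite{La} proved that every proper analytic subgroup of $\R$ is covered by countably many closed null sets. This was extended to nonopen analytic subgroups of locally compact groups in \cite{BBJ}. In every non-locally compact abelian Polish group, Dole\v zal and Vlas\'ak \cite{DV}, adapting a method of Elekes and Vidny\'anszky \cite{EV}, found a Borel Haar-meager \emph{set} that is not covered by countably many closed Haar-meager sets. Banakh, G{\l}\k{a}b, Jab{\l}o\'nska and Swaczyna \cite[Example 8.1]{BGJS} found a \emph{subgroup} of $\mathbb Z^\w$ with these properties.

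The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{BJ}, which develops that last example. It starts from a quantitative lemma on doubly exponentially spaced intervals. It then builds a generating set by recursion on the tree $\w^{<\w}$, placing at each node a discrete family of points that accumulates to a ``Haar-open'' set. It ends by applying the characterization from \cite{BGJS} of closed Haar-meager sets as those that are not Haar-open, and by transferring estimates from the nodes of the tree to its branches.

\subsection*{What is new}
We replace this construction by a one-sentence definition of a generating set $P$: a point lies in $P$ if its coordinates name a decreasing neighborhood base of that point. Distinct points must eventually use distinct names, so linear independence takes one inequality. That $P$ cannot be covered follows from the definition of a witness and a single nested sequence of boxes. The tree, the accumulating families, the quantitative lemma, the transfer of estimates and the theory of Haar-open sets are not needed. Apart from basic facts on complete metric spaces, we use only the Lusin--Souslin theorem, as does \cite{BJ}.

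Two ideas are retained from \cite{BGJS,BJ}: the use of long, widely separated intervals, and the standard argument that a linearly independent Borel set has Borel span. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main}, including these parts.

The remaining sections are supplements. Section~\ref{sec:cov} recovers the sharper statement \cite[Example 1]{BJ}. Section~\ref{sec:general} uses the same definition to prove the following theorem, which appears to be new.

\begin{theorem}\label{general}
Theorem~\ref{main} holds with any infinite-dimensional Polish vector space in place of $\R^\w$.
\end{theorem}

Problem 2 of \cite{BJ} asks whether every infinite-dimensional Banach space contains a meager Borel linear subspace that is not covered by countably many closed Haar-meager sets. Haar-meager sets are meager \cite{Da}, so Theorem~\ref{general} gives a positive answer for all separable spaces, the setting in which \cite{BJ} defines Haar-meagerness.

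\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix a compatible complete metric on $\R^\w$. A \emph{box of length} $k\ge0$ is a set
\[
I_0\times\dots\times I_{k-1}\times\R\times\R\times\cdots,
\]
where the $I_n$ are nonempty bounded open intervals with rational endpoints. List the boxes as $B_1,B_2,\dots$ so that each occurs infinitely often. The intervals
\[
J_m=(m!,\;2\cdot m!),\qquad m\ge1,
\]
are pairwise disjoint. Say that every number in $J_m$ \emph{names} the box $B_m$. The names of any given box thus form an open subset of $\R$ that contains arbitrarily long intervals.

\begin{quote}
\emph{Let $P$ be the set of all $x\in\R^\w$ whose coordinates $x(0),x(1),\dots$ name a decreasing sequence of boxes that contain $x$ and have diameters tending to $0$.}
\end{quote}

Here ``decreasing'' allows repetitions. We show that the linear span $L$ of $P$ is as required.

\subsection*{Step 1: $P$ is linearly independent and $L\ne\R^\w$}
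Let $x_1,\dots,x_s\in P$ be distinct, $s\ge1$, and let $\lambda_1,\dots,\lambda_s$ be nonzero reals. Define $m_i(n)$ by $x_i(n)\in J_{m_i(n)}$. As $n\to\infty$, the boxes $B_{m_i(n)}$ shrink to the point $x_i$. Hence $m_i(n)\to\infty$, and for large $n$ the indices $m_1(n),\dots,m_s(n)$ are distinct. If $m=m(n)$ is the largest of them, then one of the numbers $x_i(n)$ exceeds $m!$ and the others lie between $0$ and $2\cdot(m-1)!$. Therefore
\[
\Big|\sum_i\lambda_ix_i(n)\Big|\ \ge\ (m-1)!\,\Big(m\min_i|\lambda_i|-2\sum_i|\lambda_i|\Big)\longrightarrow\infty\qquad(n\to\infty).
\]
So $P$ is linearly independent, and $v=(1,1,\dots)\notin L$.

\subsection*{Step 2: $L$ is Borel, Haar-null and Haar-meager}
The set $P$ is $G_\delta$, because it is defined by the following open conditions on $x$, for $n\in\w$:
\begin{itemize}
\item $x(n)$ and $x(n+1)$ name boxes $B$ and $B'$, respectively, with $x\in B'\subseteq B$;
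\item some coordinate of $x$ names a box of diameter less than $2^{-n}$.
\end{itemize}
Let $\prec$ be the lexicographic order on $\R^\w$, a Borel linear order. For each $s\ge1$, the continuous map $(\lambda_1,\dots,\lambda_s,x_1,\dots,x_s)\mapsto\sum_i\lambda_ix_i$ is, by Step 1, injective on the Borel set
\[
(\R\setminus\{0\})^s\times\{(x_1,\dots,x_s)\in P^s: x_1\prec\dots\prec x_s\}.
\]
The Lusin--Souslin theorem \cite[Theorem 15.1]{Ke} says that, in Polish spaces, injective continuous images of Borel sets are Borel. Since $L$ is the union of these countably many images and $\{0\}$, it is Borel.

As $v\notin L$, the preimage of any translate of $L$ under the map $K\ni t\mapsto tv$ has at most one point. So this map witnesses that $L$ is Haar-meager, and the image under it of a nonatomic probability measure on $K$ shows that $L$ is Haar-null.

\subsection*{Step 3: countably many closed Haar-meager sets do not cover $P$}

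\begin{claim}
Let $U$ be a box of length $k$ and let $F$ be a closed Haar-meager set. There is a box $V$ of arbitrarily small diameter and of some length $l>k$ such that $\overline V\subseteq U\setminus F$ and $z(n)$ names $U$ whenever $z\in V$ and $k\le n<l$.
\end{claim}

\begin{proof}
Take a witness $f$ for $F$. Each coordinate function of $f$ is bounded, and the names of $U$ contain arbitrarily long intervals. So, after adding a suitable constant to each coordinate function, we may assume that $f(t)(n)$ names $U$ for all $t\in K$ and $n\ge k$. By choosing the first $k$ constants suitably, we may also assume that $f(K)$ meets $U$.

Now $f^{-1}(U)$ is nonempty and open, while $f^{-1}(F)$ is meager. Hence some $y\in f(K)$ lies in the open set $U\setminus F$. Choose a small box $V\ni y$ of length $l>k$ with $\overline V\subseteq U\setminus F$. For $k\le n<l$, shrink its $n$th side around $y(n)$ until that side consists of names of $U$.
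\end{proof}

Let $F_0,F_1,\dots$ be closed Haar-meager sets. Starting with $U_0=\R^\w$, apply the Claim to $U_j$ and $F_j$ to get a box $U_{j+1}$ of diameter less than $2^{-j}$. Let $0=k_0<k_1<\cdots$ be the lengths of these boxes. Since $\overline{U_{j+1}}\subseteq U_j\setminus F_j$, completeness gives a point $x\in\bigcap_jU_j$, and $x$ lies in no $F_j$. For $k_j\le n<k_{j+1}$ the coordinate $x(n)$ names $U_j$. Thus $x\in P\subseteq L$, and Theorem~\ref{main} is proved.\qed

\section{Covers by fewer than $\cov(\mathcal M)$ sets}\label{sec:cov}

Let $\cov(\mathcal M)$ be the least number of nowhere dense sets that cover $\w^\w$. Example 1 of \cite{BJ} gives a linearly independent Polish subspace of $\R^\w$ that has meager Borel span and is not covered by fewer than $\cov(\mathcal M)$ closed Haar-meager sets. This also follows from Section~\ref{sec:proof}.

Let $\mathcal I$ be the $\sigma$-ideal generated by the closed Haar-meager sets. Remove from $P$ all its relatively open subsets that belong to $\mathcal I$. By second countability their union is in $\mathcal I$. So the remainder $P'$ is a nonempty $G_\delta$ set, and none of its nonempty relatively open subsets is in $\mathcal I$. Hence every closed Haar-meager set, and in particular every singleton, meets $P'$ in a relatively nowhere dense set. A nonempty Polish space without isolated points contains a dense copy of $\w^\w$, so at least $\cov(\mathcal M)$ such sets are needed to cover $P'$.

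The span of $P'$ is Borel as in Step 2. It is meager because, by Step 1, each of its nonzero elements lies in one of the closed nowhere dense sets $\{x:|x(n)|\ge1\text{ for all }n\ge N\}$, $N\in\w$.

\section{Proof of Theorem~\ref{general}}\label{sec:general}

A general space has no coordinates, so we read the $n$th name of a point from its position at the $n$th of a sequence of scales. Separating compact sets by successive small translations is an idea used by Solecki \cite{So} and in \cite{EV}.

Let $X$ be an infinite-dimensional Polish vector space. It has a compatible translation-invariant metric whose balls about $0$ are balanced \cite[Theorem 1.24]{Ru}, and such a metric is automatically complete \cite{Kl}. Write $\|x\|$ for the distance from $x$ to $0$, and $B(x,r)$ for open balls. Then $\|tx\|\le M\|x\|$ for every integer $M\ge|t|$. In a Banach space one can simply take the norm.

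Since $X$ is not locally compact \cite[Theorem 1.22]{Ru}, for every $r>0$ there is $\delta(r)\in(0,r]$ such that finitely many balls of radius $2\delta(r)$ cannot cover $B(0,r)$. Consequently,
\begin{equation}\label{far}
\text{for each nonempty compact $C\subseteq X$ there is $e\in B(0,r)$ with $\dist(e,C)\ge\delta(r)$.}
\end{equation}
Put $r_0=1$, $\delta_n=\delta(r_n)$ and $r_{n+1}=\delta_n/(n+14)$. Then $r_{n+1}\le r_n/14$, so $\sum_{i\ge n}r_i<2r_n$.

\subsection*{Names}
Fix nonempty finite sets $D_1\subseteq D_2\subseteq\cdots$ whose union $D$ is dense in $X$. For each $n\in\w$ we define finite sets $A_{n,m}$ by recursion on $m\ge1$. Let $C_{n,m}$ be the compact set of linear combinations, with coefficients in $[-m,m]$, of the finitely many points of $\bigcup_{i<m}A_{n,i}$. In particular $C_{n,1}=\{0\}$. Applying \eqref{far} to $C_{n,m}-D_m$, choose $e_{n,m}\in B(0,r_n)$ such that
\begin{equation}\label{sep}
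A_{n,m}:=e_{n,m}+D_m\qquad\text{satisfies}\qquad\dist(A_{n,m},C_{n,m})\ge\delta_n.
\end{equation}
For fixed $n$, the open sets
\[
J_{n,m}=\{x\in X:\dist(x,A_{n,m})<7r_{n+1}\},\qquad m\ge1,
\]
are pairwise disjoint, because $A_{n,i}\subseteq C_{n,m}$ for $i<m$ and $14r_{n+1}\le\delta_n$.

List the balls $B(d,2r_k)$, for $d\in D$ and $k\in\w$, as $B_1,B_2,\dots$ so that each occurs infinitely often. Say that $x$ \emph{names $B_m$ at scale $n$} if $x\in J_{n,m}$. Let $P$ be the set of all $x$ that name, at scales $0,1,\dots$, a decreasing sequence of balls that contain $x$ and have diameters tending to $0$. As in Step 2, $P$ is $G_\delta$.

\subsection*{Linear independence}
Suppose that $\sum_{i=1}^s\lambda_ix_i=0$, where $s\ge1$, the $x_i\in P$ are distinct and the $\lambda_i$ are nonzero. Let $M$ be an integer bounding all the ratios $|\lambda_i/\lambda_j|$. As in Step 1, we can take $n>7sM$ so large that the indices $m_i$ defined by $x_i\in J_{n,m_i}$ are distinct and at least $M$. Let $m_j$ be the largest, and choose $a_i\in A_{n,m_i}$ with $\|a_i-x_i\|<7r_{n+1}$. Then $-\sum_{i\ne j}(\lambda_i/\lambda_j)a_i\in C_{n,m_j}$, so \eqref{sep} gives the contradiction
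\[
\delta_n\le\Big\|\sum_i\frac{\lambda_i}{\lambda_j}a_i\Big\|
=\Big\|\sum_i\frac{\lambda_i}{\lambda_j}(a_i-x_i)\Big\|
\le7sMr_{n+1}<\delta_n.
\]

\subsection*{Avoiding closed Haar-meager sets}

\begin{claim}
Let $U=B(d,2r_k)$ with $d\in D$, and let $F$ be a closed Haar-meager set. There is a ball $V=B(d',2r_l)$ with $d'\in D$ and $l>k$ such that $\overline V\subseteq U\setminus F$ and every $z\in V$ names $U$ at all scales $n$ with $k\le n<l$.
\end{claim}

\begin{proof}
Take a witness $f_k$ for $F$ with $d\in f_k(K)$. Given $f_n$, where $n\ge k$, use compactness to choose $m_n$ with $B_{m_n}=U$ so large that every point of $f_n(K)$ is within $r_{n+1}$ of $D_{m_n}$. Put $f_{n+1}=f_n+e_{n,m_n}$. Then every point of $f_{n+1}(K)$ is within $r_{n+1}$ of $A_{n,m_n}$.

The witness $f=f_k+\sum_{n\ge k}e_{n,m_n}$ differs from each $f_n$ by a vector in $B(0,2r_n)$. Hence $f(K)$ meets $U$, and every point of $f(K)$ is within $3r_{n+1}$ of $A_{n,m_n}$ for all $n\ge k$. Since $f^{-1}(F)$ is meager, some $y\in f(K)$ lies in $U\setminus F$. Choose $l>k$ and $d'\in D$ so that $V=B(d',2r_l)$ contains $y$ and $\overline V\subseteq U\setminus F$. If $z\in V$ and $k\le n<l$, then $\|z-y\|<4r_l\le4r_{n+1}$, so $z\in J_{n,m_n}$.
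\end{proof}

Iterate this Claim exactly as in Step 3, starting with any ball $B(d,2r_0)$, $d\in D$. It follows that countably many closed Haar-meager sets do not cover $P$.

Finally, pick $v\in P$ and let $L$ be the span of $P\setminus\{v\}$. Since $\{v\}$ is closed and Haar-meager, countably many closed Haar-meager sets do not cover $L$. By linear independence, $v\notin L$. The space $X$ has a Borel linear order, obtained by pulling back the lexicographic order along the continuous injection $x\mapsto(\|x-d\|)_{d\in D}$ into $\R^D\cong\R^\w$. So the argument of Step 2 shows that $L$ is Borel, Haar-null and Haar-meager.\qed

\end{document}
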